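# Bi-Lipschitz Regularity of One-phase Free Boundaries on RCD Metric Measure Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study minimizers of the one-phase Bernoulli functional on a non-collapsed $RCD(K,N)$ space. We prove that near every flat point of the free boundary there is a $(1+\varepsilon)$-bi-Lipschitz chart which maps the positivity set onto a half-ball. Consequently, in every dimension, the free boundary is a Lipschitz submanifold outside a relatively closed set of Hausdorff dimension at most $N-3$. Only bi-Hölder parametrizations were known.

## 1. Introduction

The central theorem of Alt and Caffarelli [AC] says that flat free boundaries are regular. It concerns nonnegative minimizers, for given boundary values, of
$$J_Q(u)=\int_\Omega\big(|\nabla u|^2+Q\chi_{\{u>0\}}\big)\,d\mu ,$$
and their free boundaries $\Sigma=\partial\{u>0\}\cap\Omega$. If $\Omega\subset\mathbb R^N$, $Q$ is Hölder continuous and $u$ is close to a half-plane solution, then $\Sigma$ is locally a $C^{1,\alpha}$ hypersurface (see also [DS]). In this paper we prove the counterpart of this theorem on a metric measure space $(X,d,\mu)$ which satisfies $RCD(K,N)$ and is non-collapsed, that is, $\mu=\mathscr H^N$.

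### 1.1. Known results

The problem was first studied in this setting by Chan, Zhang and Zhu.

**Theorem 1.1** ([CZZ]). *Let $\Omega\cap\partial X=\emptyset$ and let $Q$ be continuous and positive. Minimizers of $J_Q$ are locally Lipschitz. Outside a relatively closed set of dimension at most $N-3$, the free boundary is locally bi-Hölder homeomorphic to an open subset of $\mathbb R^{N-1}$.*

Wang [W] improved the dimension bound under two-sided Ricci bounds. Bellati and Wang [BW] obtained Minkowski estimates for limit solutions on Ricci limit spaces. Under a lower Ricci bound alone, their parametrizations are still bi-Hölder. As they point out, no monotonicity formula of Weiss type is known on general $RCD$ spaces.

For the ambient space, the passage from bi-Hölder to bi-Lipschitz charts is a question going back to Cheeger and Colding [CC]. It was answered recently.

**Theorem 1.2** ([O]). *Every regular point of $X$ has a neighborhood which is $L_N$-bi-Lipschitz homeomorphic to an open subset of $\mathbb R^N$.*

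This theorem gives no chart for $\Sigma$, which has no known curvature bound of its own.

### 1.2. The main results

Let $\omega$ be a nondecreasing modulus of continuity of $Q$.

**Theorem 1.3** (Flatness implies bi-Lipschitz regularity). *For every integer $N\ge2$ and every $\varepsilon>0$ there are $\delta,\rho>0$ with the following property. Let $(X,d,\mathscr H^N)$ be an $RCD(-\delta,N)$ space, let $u$ minimize $J_Q$ in $B_1(x_0)$, and let $x_0\in\Sigma$. Assume that*
$$|Q-1|\le\delta,\qquad \int_0^1\omega(t)^2\frac{dt}t\le\delta,\qquad |u-(\mathbf x_N)^+|\le\delta,$$
*where $\mathbf x:(B_1(x_0),x_0)\to(B_1(0^N),0)$ is a $\delta$-Gromov–Hausdorff approximation. Then there are an open set $U\ni x_0$ and a $(1+\varepsilon)$-bi-Lipschitz homeomorphism $\Phi:U\to B_\rho(0^N)$, with $\Phi(x_0)=0$, such that*
$$(1+\varepsilon)^{-1}\Phi_N^+\le u\le(1+\varepsilon)\Phi_N^+\quad\text{on }U.$$
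*In particular $\Phi(\Sigma\cap U)=B_\rho(0^N)\cap\{x_N=0\}$.*

**Corollary 1.4** (Regularity of the free boundary). *Let $u$ minimize $J_Q$ in a domain $\Omega$ of a non-collapsed $RCD(K,N)$ space, with $\Omega\cap\partial X=\emptyset$, $Q>0$ and $\int_0^1\omega^2\,dt/t<\infty$. For every $\varepsilon>0$ there is a relatively closed set $\mathcal S_\varepsilon\subset\Sigma$ with $\dim_{\mathscr H}\mathcal S_\varepsilon\le N-3$ such that, near every point of $\Sigma\setminus\mathcal S_\varepsilon$, the pair $(X,\{u>0\})$ is $(1+\varepsilon)$-bi-Lipschitz equivalent to a ball with its upper half.*

**Example 1.5.** On $X=Y\times\mathbb R$ the function $u(y,t)=t^+$ is a minimizer for $Q=1$, and $\Sigma=Y\times\{0\}$. Hence Theorem 1.3 contains Theorem 1.2. If $Y$ is a two-dimensional cone of angle slightly less than $2\pi$, no chart at the vertex has distortion tending to $1$ at small scales. So $C^1$ regularity is false. Moreover the flatness numbers of $\Sigma$ at the vertex are the same at all scales. So the bi-Lipschitz Reifenberg theorems of [DT, GV], which require summability of these numbers or of their squares, do not apply.

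**Remark 1.6.** We treat scalar minimizers and square-Dini coefficients. Theorem 1.1 also covers vector-valued minimizers and continuous $Q$; we make no claim in that generality.

The proof does not use monotonicity for $u$. The only summable geometric quantity is the Bishop–Gromov drop $D(y,s)$ of the space.

- In Section 3 we attach to each ball a symmetric operator $M$, which measures how harmonic coordinates fail to be homogeneous of degree one. We prove that $|Mv|\lesssim D$ for a normalized chord $v$ between two points of drop $D$.
- In Section 4 we prove that $\Sigma$ is flat, up to harmless errors, to order $\langle M\nu,\nu\rangle$, where $\nu$ is its normal.
- In Section 5 we prove a bi-Lipschitz Reifenberg theorem which needs accurate information only on such chords.
- Orthogonal projection along $\nu$ distorts these chords by as much as $\langle M\nu,\nu\rangle^2$, a bound which need not be summable. In Section 6 we replace it by an oblique projection, a *folding*, whose distortion is $O(D)$.

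Theorem 1.2 is not used, but Section 3 is close in spirit to [O] and to the cone splitting of [CJN]. Poisson replacements of squared distances, the Bochner form, affine approximation of radial derivatives and a two-center bound of the type $\langle Mv,v\rangle\lesssim D$ all appear in [O]. The folding needs the stronger bound on $|Mv|$.

## 2. Preliminaries

We assume the hypotheses of Theorem 1.3 with $\delta$ small. After a dimensional rescaling they hold on a ball containing all the balls used below, whose centers lie in $B_2(x_0)$ and whose radii are bounded.

Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $N$. We write $o(1)$ for quantities tending to zero with $\delta$, uniformly in centers and scales. We write $\fint$ for averages, $[s:t]=\max(s/t,t/s)$, $b_y=d(y,\cdot)^2/2$ and $\kappa=10^{-3}$.

### 2.1. Calculus on non-collapsed spaces

We use the following facts.

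**(F1)** Every ball $B_s(y)$ is $o(1)s$-close to a Euclidean ball and has volume ratio $1+o(1)$ [DPG]. We have $|\nabla b_y|^2=2b_y$, and $\Delta b_y\le(N+C\delta b_y)\mu$ as measures [G1].

**(F2)** There are cut-off functions with scale-invariant bounds on gradient and Laplacian [MN]. Solutions of $\Delta f=g\in L^{2N}$ satisfy interior Lipschitz estimates [J]. Along converging spaces, $L^1$-bounded harmonic functions subconverge to a harmonic function, locally uniformly and strongly in $W^{1,2}_{\rm loc}$ [AH].

**(F3)** If $f\in W^{1,2}_0(B_s)$ and $\Delta f$ is a finite measure, then
$$\fint_{B_s}(|f|/s+|\nabla f|)\lesssim s^{1-N}|\Delta f|(B_s).$$
This is the estimate of [BG], whose proof uses only truncations and the Sobolev inequality.

**(F4)** If $\Delta f=cN$ with $c$ constant, Bochner's inequality says that
$$\Gamma(f)=\Delta(|\nabla f|^2-2cf)+2\delta|\nabla f|^2\mu$$
is a nonnegative measure. It is quadratic in $f$, so its polarization satisfies the Cauchy–Schwarz inequality. Moreover $|\nabla f|^2\in W^{1,2}_{\rm loc}$, and $\Gamma(f)\ge2|\operatorname{Hess}f|^2\mu$ if $c=0$ [S, G2].

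**(F5)** By the transformation theorem ([CJN], [BNS, Proposition 3.13]) there is an $(N+1)$-dimensional space $\mathcal A$ of harmonic functions, containing the constants, with the following property. Put $V=\mathcal A/\mathbb R$. Take a basis of $V$ which is orthonormal for $\fint_{B_s(y)}\langle\nabla\cdot,\nabla\cdot\rangle$ and vanishes at $y$. For each fixed $C$ it is an $o(1)s$-Gromov–Hausdorff approximation on $B_{Cs}(y)$, and its Gram matrix is $o(1)$-close to the identity in mean there.

By (F4) and the sub-mean-value inequality, this Gram matrix is also pointwise at most $1+o(1)$. We call the elements of $\mathcal A$ *affine*. Their norms at scales $s$ and $t$ differ by a factor at most $(1+o(1))[s:t]^{o(1)}$, which we absorb in the powers of $[s:t]$ below.

**(F6)** By [CZZ, Theorems 1.4, 1.6 and Section 6], $|\nabla u|\lesssim1$ and $u$ is harmonic in $\{u>0\}$. In balls $B_s$ centered on $\Sigma$ we have $\sup u\gtrsim s$, and both phases have measure $\gtrsim s^N$. Finally $\Delta u=\sqrt Q\,\mathrm{Per}(\{u>0\},\cdot)$.

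### 2.2. The drop function

Let $w_k(t)=(\frac12-t)_+^k/k!$ and
$$S^k_{f,s}(\varphi)=s^{-N}\int\varphi\,w_k(f/s^2)\,d\mu .$$
For $f\in b_y+\mathcal A$ and bounded $\varphi\in W^{1,2}$, integration by parts gives
$$s\partial_sS^k_{f,s}(\varphi)-S^k_{f,s}(\langle\nabla f,\nabla\varphi\rangle)=s^{-N}\!\!\int\varphi w_k(f/s^2)\,d(\Delta f-N\mu)-s^{-2}S^{k-1}_{f,s}\big(\varphi(|\nabla f|^2-2f)\big),\tag{2.1}$$
and, if $\Delta\varphi$ is a measure,
$$S^k_{f,s}(\langle\nabla f,\nabla\varphi\rangle)=s^{2-N}\int w_{k+1}(f/s^2)\,d\Delta\varphi.\tag{2.2}$$
Define
$$D(y,s)=s^\kappa+\int_0^1[s:t]^{-\kappa}\Big(t^{-N}|\Delta b_y-N\mu|(B_t(y))+\omega(t)^2\Big)\frac{dt}t .$$
Then $D(y,t)\le[s:t]^\kappa D(y,s)$. For $f=b_y$ the right side of (2.1) is $O(D(y,s)\sup_{B_s}|\varphi|)$. Integrating (2.1) with $\varphi=1$ and using (F1), we get for fixed $\lambda<1$
$$\sum_{j\ge0}D(y,r_0\lambda^j)\le C_\lambda(r_0^\kappa+o(1)).\tag{2.3}$$
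Integrating it with $\varphi=H-H(y)$, where $H\in\mathcal A$, gives the mean value property
$$|S^k_{b_y,s}(H-H(y))|\lesssim sD(y,s)\sup_{B_s}|\nabla H|.\tag{2.4}$$
At scales $s\gtrsim1$ we have $D\gtrsim1$, and the estimates of the next section are trivial.

## 3. Affine functions and cone splitting

### 3.1. One center

Fix $y$ and write $b=b_y$, $S^k=S^k_{b,s}$, $D=D(y,s)$. For $H,H'\in\mathcal A$ set
$$I_s(H,H')=\frac{S^5(\langle\nabla H,\nabla H'\rangle)}{S^5(1)},\qquad G_s(H,H')=\frac{S^4((H-\bar H)(H'-\bar H'))}{s^2S^5(1)},$$
where $\bar H=S^4(H)/S^4(1)$. Both forms agree with that of (F5) up to $o(1)$. Let $|H|=|H|_s$ be the $G_s$-norm on $V$.

Put $PH=\langle\nabla b,\nabla H\rangle-H$. Integration by parts gives $(I_s-G_s)(H,H')=G_s(PH,H')$. Define the symmetric operator $M=M_s$ on $V$ by
$$G_s(MH,H')=(I_s-G_s)(H,H').$$
Thus $MH$ is the orthogonal projection of $PH$ on $V$. This projection is bounded on $L^1(B_s)$. Finally set $\Gamma_t(H)=t^{2-N}\Gamma(H)(B_t(y))$ and define the norm
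$$E_s(H)^2=D|H|_s^2+\sup_{t\le1}\,[s:t]^{-2\kappa}\Gamma_t(H).$$
Then $E_t\lesssim[s:t]^\kappa E_s$. By (F2) and (F5), $E(H)^2\le(D+o(1))|H|^2$.

**Lemma 3.1.** *Let $\mathcal A_0=\mathbb R$, $\mathcal A_1=\mathcal A$ and $k\in\{0,1\}$. Suppose that for each $t=2^is\le1$ the function $\varphi$ is within $\epsilon(t)$ of a harmonic function, in mean on $B_t$. Then*
$$\inf_{H\in\mathcal A_k}\fint_{B_s}|\varphi-H|\lesssim\sum_t(s/t)^{k+1/2}\epsilon(t)+s^{k+1/2}\fint_{B_1}|\varphi|.$$

*Proof.* For a Euclidean harmonic function, passing from $B_t$ to $B_{\vartheta t}$ multiplies the mean distance to $\mathcal A_k$ by at most $C\vartheta^{k+1}$. Fix a small dyadic $\vartheta$. By (F2), (F5) and compactness, the factor on $X$ is at most $\vartheta^{k+1/2}$. Now iterate. ∎

**Proposition 3.2.** *Let $M_+$ be the positive part of $M$.*

(a) $\displaystyle\fint_{B_s}\big(|\langle\nabla H,\nabla H'\rangle-G_s(H,H')|+s|\nabla\langle\nabla H,\nabla H'\rangle|\big)\lesssim E(H)E(H')$.

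(b) $\displaystyle\inf_{c\in\mathbb R}\fint_{B_s}|PH-MH-c|\lesssim s\sqrt D\,E(H)$.

(c) $M\ge-CD$, *and* $E(H)^2\approx G_s(M_+H,H)+D|H|^2\approx\Gamma_s(H)+D|H|^2$.

(d) *If $t\approx s$, then $|(M_t-M_s)H|\lesssim\sqrt D\,E(H)$ and* $G_t=G_s\big((t/s)^M\cdot,(t/s)^M\cdot\big)+O(\sqrt D)$.

*Proof.* By (2.1) and (2.2),
$$t\partial_tG_t=2(I_t-G_t)+O(D),\qquad t\partial_tI_t=\frac{t^{2-N}}{S^5_{b,t}(1)}\int w_6(b/t^2)\,d\Gamma(\cdot,\cdot)+O(D).\tag{3.1}$$
Hence $\partial_t\big(t^2(I_t-G_t)(H,H')\big)=O(tE_t(H)E_t(H'))$. Integrating from $0$ gives
$$|G_s(MH,H')|\lesssim E(H)E(H'),\qquad |MH|^2\lesssim o(1)E(H)^2+D|H|^2.\tag{3.2}$$

By (F4), $|\Delta\langle\nabla H,\nabla H'\rangle|(B_t)\lesssim t^{N-2}E_t(H)E_t(H')$. So (F3), Lemma 3.1 and (3.2) bound the first term in (a). The second term is then bounded by (F3) and the gradient estimate for the harmonic replacement on $B_{2s}$.

Let $\hat b$ solve $\Delta\hat b=N$ in $B_{4t}$ with boundary values $b$. By (F3),
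$$\fint_{B_{4t}}\big(|\hat b-b|+t|\nabla(\hat b-b)|\big)\lesssim t^2D(y,t).\tag{3.3}$$
So $|\nabla\hat b|^2-2\hat b$ is $O(t^2D(y,t))$ in mean on $B_{2t}$. A cut-off function gives
$$\Gamma(\hat b)(B_t)\lesssim t^ND(y,t).\tag{3.4}$$
Now $\Delta(\langle\nabla\hat b,\nabla H\rangle-H)=\Gamma(\hat b,H)-2\delta\langle\nabla\hat b,\nabla H\rangle\mu$. By Cauchy–Schwarz and (F3), $PH$ is within $Ct\sqrt{D(y,t)}E_t(H)$ of a harmonic function on $B_t$. Lemma 3.1 gives (b). Statement (d) follows from (b) and (3.1).

For (c), let $a_t=G_t(PH,H)$ and $\epsilon_s=\sqrt D\,E(H)|H|+o(1)E(H)^2$. For $t\in[s/2,s]$, (b) gives $a_t=G_t(M_sH,H)+O(\epsilon_s)$. By (3.1) and (3.2),
$$|t\partial_tG_t(M_sH,H)|\lesssim|M_sH||M_tH|+D|H|^2\lesssim\epsilon_s .$$
Thus $a_t=a_s+O(\epsilon_s)$, and $(I_s-I_{s/2})(H,H)=(2\log2)a_s+O(\epsilon_s)$. The second formula in (3.1) now yields
$$\Gamma_{s/2}(H)\lesssim a_s+C\epsilon_s,\qquad a_s\lesssim\Gamma_s(H)+\epsilon_s .$$
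Since $\epsilon_t\lesssim[s:t]^{2\kappa}\epsilon_s$, summing over dyadic scales gives $\Gamma_t(H)\lesssim a_s+C[s:t]^{2\kappa}\epsilon_s$ for every $t$. Therefore $E(H)^2\lesssim a_s+C\epsilon_s$. Absorbing $\epsilon_s$ by Young's inequality proves (c). ∎

### 3.2. Two centers

Let $\mathfrak d\ge D(y,r)$. Call $H\in V$ *$\mathfrak d$-neutral at $(y,r)$* if $|H|\lesssim r$ and $|MH|\lesssim\mathfrak dr$. We represent it so that $H(y)=0$. By Proposition 3.2(c), $E_r(H)^2\lesssim\mathfrak dr^2$.

Let $s\gtrsim r$ and $\mathfrak d_s=(s/r)^{3\kappa}\mathfrak d$. Summing Proposition 3.2(d) over dyadic scales, and then integrating (3.1), gives
$$E_s(H)^2\lesssim\mathfrak d_sr^2,\qquad|M_sH|\lesssim\mathfrak d_sr,\qquad|(G_s-G_r)(H,\varphi)|\lesssim\mathfrak d_sr|\varphi|.\tag{3.5}$$
If $H'$ is also neutral, Proposition 3.2(a), (b) and (2.4) give
$$\fint_{B_s}|PH|\lesssim\mathfrak d_srs,\qquad\fint_{B_s}|\langle\nabla H,\nabla H'\rangle-G_r(H,H')|\lesssim\mathfrak d_sr^2.\tag{3.6}$$
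Put $f_H=b_y-H+\frac12|H|_r^2$.

**Lemma 3.3.** *Let $d(y,y')\lesssim r$ and $\mathfrak d=D(y,r)+D(y',r)$. There is a $\mathfrak d$-neutral $H$ with*
$$\fint_{B_{Cr}(y)}\big(|b_{y'}-f_H|+r|\nabla(b_{y'}-f_H)|\big)\lesssim\mathfrak dr^2 .$$

*Proof.* Let $h=b_y-b_{y'}$. For $s\ge4d(y,y')$ let $\sigma_s=s^{-2}\inf_{H\in\mathcal A}\fint_{B_s}|h-H|$. By (F5), $\sigma_s=o(1)$. We claim that
$$\sigma_{s/2}\le\tfrac14\sigma_s+C\big(D(y,s)+D(y',s)\big).\tag{3.7}$$

Rescale so that $s=1$. Write $\sigma=\sigma_s$, let $\mathfrak d$ be the sum of the drops at this scale, and let $H$ attain the infimum. Take the replacements $\hat b_y,\hat b_{y'}$ on a common ball. Then $k=\hat b_y-\hat b_{y'}-H$ is harmonic and has size $O(\sigma+\mathfrak d)$ in $L^1(B_1)$. By (3.4), $\Gamma_{1/2}(H)\lesssim\mathfrak d+\sigma^2$. Hence $E(H)^2\lesssim\mathfrak d+\sigma^2$ by Proposition 3.2(c).

The two eikonal equations give $\frac12|\nabla h|^2=\langle\nabla b_y,\nabla h\rangle-h$. Substituting $h=H+k$, up to the error (3.3), we obtain
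$$\langle\nabla(b_y-H),\nabla k\rangle-k+PH-\tfrac12|\nabla H|^2=O(\mathfrak d+\sigma^2)\quad\text{in }L^1(B_{1/2}).\tag{3.8}$$
By Proposition 3.2(a), (b), the function $PH-\frac12|\nabla H|^2$ is affine up to an error of the same size.

Suppose (3.7) fails along a sequence with $\delta\to0$ and $\mathfrak d/\sigma\to0$. Then $k/\sigma$ subconverges to a Euclidean harmonic function $k_\infty$ such that $(x-z)\cdot\nabla k_\infty-k_\infty$ is affine, where $|z|\le1/4$. Expanding at $z$ shows that $k_\infty$ is affine. So $\sigma_{1/2}/\sigma\to0$, a contradiction.

Iterating (3.7) gives $\sigma_s\lesssim\mathfrak d$ for $s\approx r$. At such a scale $k=O(\mathfrak d)$ in $W^{1,1}(B_{1/2})$, and (3.8) becomes $PH-\frac12|H|^2=O(\mathfrak d)$. Projecting on $V$ gives $|MH|\lesssim\mathfrak d$. Taking the $w_4$-mean and using (2.4) gives $H(y)=-\frac12|H|^2+O(\mathfrak d)$. So $H-H(y)$ is the required function. ∎

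**Proposition 3.4** (Linear cone splitting). *Let $d(y,y')\lesssim r$ and $\mathfrak d\ge D(y,r)+D(y',r)$. Let $H$ be given by Lemma 3.3, and let $H'$ be any $\mathfrak d$-neutral function at $(y,r)$. At scale $r$, for all $\varphi\in\mathcal A$:*

(a) $|\varphi(y')-\varphi(y)-G_y(H,\varphi)|\lesssim\mathfrak dr|\varphi|$;

(b) $|(G_{y'}-G_y)(H',\varphi)|\lesssim\mathfrak dr|\varphi|$, *and* $|G_{y'}-G_y|\lesssim\sqrt{\mathfrak d}$;

(c) $|(M_{y'}-M_y)\varphi|\lesssim\sqrt{\mathfrak d}\,E_y(\varphi)+\mathfrak d|\varphi|$. *In particular $H'$ is $\mathfrak d$-neutral at $(y',r)$.*

*Proof.* By Lemma 3.3, $P_{y'}\varphi=P_y\varphi-\langle\nabla H,\nabla\varphi\rangle+O(\mathfrak dr|\varphi|)$ in mean. Proposition 3.2(a), (b) gives (c).

Let $K=\theta_1H+\theta_2H'$ with $|\theta_i|\le1$, and let $\partial_L$, for $L\in\{H,H'\}$, denote the derivative with respect to $K$. The weight $w_k(f_K/s^2)$ is supported in $B_{Cs}(y)$ for $s\ge r$. By (3.6) and an integration by parts, for $k=4,5$ and Lipschitz $\psi$,
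$$\partial_LS^k_{f_K,r}(\psi)=r^{-2}S^{k-1}_{f_K,r}\big(\psi(L-G_r(L,K))\big)=S^k_{f_K,r}(\langle\nabla L,\nabla\psi\rangle)+O(\mathfrak d\sup|\psi|).\tag{3.9}$$
Take $\psi=1$. It follows that the masses $S^k_{f_K,r}(1)$ are constant up to $O(\mathfrak d)$, and that the $w_4$-mean of $L$ is $G_r(L,K)+O(\mathfrak dr^2)$.

Assume $\varphi(y)=0$ and put $\Xi_s(K)=S^5_{f_K,s}(\varphi)$. Let $G^K$ be defined like $G_r$, with $f_K$ in place of $b$. Then (3.9) says that
$$\partial_L\Xi_r(K)=S^5_{b,r}(1)\,G^K(L,\varphi)+O(\mathfrak dr|\varphi|).\tag{3.10}$$

We show that $\Xi_r$ is almost affine. Since $\varphi$ is harmonic, $s\partial_s\Xi_s$ is the right side of (2.1), where
$$\Delta f_K=\Delta b,\qquad|\nabla f_K|^2-2f_K=-2PK+|\nabla K|^2-|K|_r^2 .$$
Each derivative $\partial_L$ of the weight contributes a factor $s^{-2}\sup_{B_{Cs}}|L-G_r(L,K)|\lesssim(r/s)^{1-o(1)}$. By (3.6), all second derivatives therefore satisfy
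$$|\partial^2(s\partial_s\Xi_s)|\lesssim\mathfrak d_s(r/s)^{2-o(1)}s|\varphi|_s\lesssim\mathfrak dr(r/s)^{1/2}|\varphi|_r .$$
Also $|\partial^2\Xi_1|\lesssim r^{3/2}|\varphi|_r\lesssim\mathfrak dr|\varphi|_r$. Integration in $s$ gives $|\partial^2\Xi_r|\lesssim\mathfrak dr|\varphi|$.

By Lemma 3.3, $G^H=G_{y'}+O(\mathfrak d)$. By Lemma 3.3 and (2.4),
$$\Xi_r(H)-\Xi_r(0)=S^5_{b,r}(1)\varphi(y')+O(\mathfrak dr|\varphi|).$$
So (a) and the first part of (b) follow from (3.10).

Finally apply (3.9) with $\psi=(\varphi-\bar\varphi)^2$. The function $\langle\nabla H,\nabla\varphi\rangle$ is constant up to $O(\sqrt{\mathfrak d}\,r|\varphi|)$ in mean. Hence $|\partial_HG^K(\varphi,\varphi)|\lesssim\sqrt{\mathfrak d}|\varphi|^2$, which completes (b). ∎

## 4. Flatness of the free boundary

Let $\chi=\chi_{\{u>0\}}$ and $\sigma_\tau=\tau^{-1}\mu\llcorner\{0<u<\tau\}$. The first lemma uses an inward perturbation of the kind used in [MTV, CZZ].

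**Lemma 4.1.** *On compact sets, $\int(|\nabla u|-\sqrt Q)^2d\sigma_\tau\to0$ as $\tau\to0$.*

*Proof.* Let $0\le\psi\le1$ be a Lipschitz cut-off function, $w=\min(u,\tau\psi)$ and $T=\{0<u\le\tau\psi\}$. Since $w=0$ on $\Sigma$, we have $\int\langle\nabla u,\nabla w\rangle=0$. Hence
$$\int_T|\nabla u|^2=\tau\int\psi\,d\Delta u+o(\tau).$$
Comparing $u$ with $u-w$ gives $\int_TQ\le\int_T|\nabla u|^2+O(\tau^2)$. The coarea formula, lower semicontinuity of the perimeter and (F6) give
$$\int_T\sqrt Q|\nabla u|\ge\tau\int\psi\,d\Delta u-o(\tau).$$
Now expand the square. ∎

Let $\tilde\omega(s)=\sup_{t\le1}[s:t]^{-\kappa}\omega(t)$, so that $\tilde\omega^2\lesssim D$. For $y\in\Sigma$ call $\ell\in\mathcal A$ *normalized at scale $s$* if $|\ell|_{y,s}=\sqrt{Q(y)}$, and set
$$\beta(\ell,s)=\frac1s\fint_{B_s(y)}\chi|u-\ell|,\qquad\gamma(\ell,s)=E_{y,s}(\ell)^2+\tilde\omega(s).$$
If $\beta$ is small, (F6) gives
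$$|u-\ell|\lesssim s\beta^{1/(N+1)}\quad\text{on }\{u>0\}\cap B_{0.9s}(y).\tag{4.1}$$
Together with nondegeneracy and (F5), this implies the following as $\beta,\delta\to0$. On $B_{0.8s}(y)$ we have $u=\ell^++o(s)$, and $\Sigma$ is $o(s)$-close to $\{\ell=0\}$ in both directions.

**Lemma 4.2** (Improvement of flatness). *There are $\vartheta,\beta_*>0$ such that, if $\ell$ is normalized at scale $s$ and $\beta(\ell,s)+\gamma(\ell,s)\le\beta_*$, then some $\ell'$ normalized at scale $\vartheta s$ satisfies*
$$\beta(\ell',\vartheta s)\le\vartheta^{1/2}\beta(\ell,s)+C\gamma(\ell,s).$$

*Proof.* Rescale so that $s=Q(y)=1$. If $\gamma\gtrsim\beta$, a multiple of $\ell$ works. So it suffices to treat a sequence with $\delta\to0$, $\beta\to0$ and $\gamma/\beta\to0$.

Put $v=u-\ell$ and $q=1-|\nabla\ell|^2$. Let $\epsilon\lesssim\beta^{1/(N+1)}$ be the bound in (4.1). By Proposition 3.2(a) and (F4),
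$$\|q\|_{W^{1,1}(B_1)}+\|\operatorname{Hess}\ell\|_{L^2(B_1)}^2\lesssim\gamma .$$
Let $\eta=\min(u/\tau,1)$ and $\sigma=\sigma_\tau$. For a bounded field $Y$ with integrable divergence in $\{u>0\}$, and $\varphi\in W^{1,2}\cap L^\infty$ with compact support,
$$\int\eta(\varphi\operatorname{div}Y+\langle Y,\nabla\varphi\rangle)=-\int\varphi\langle Y,\nabla u\rangle\,d\sigma.\tag{4.2}$$
Apply this with $Y=\nabla u$ and $\varphi=\zeta$ or $\zeta|q|$, where $\zeta$ is a cut-off function. By Lemma 4.1 we can fix $\tau\to0$ along the sequence so that
$$\sigma(B_{0.9})\lesssim1,\qquad\int_{B_{0.9}}R\,d\sigma\lesssim\gamma,\qquad\int_{B_1}(\chi-\eta)|v|=o(\beta),$$
where $R=|q|+|1-|\nabla u|^2|$.

(i) *The normal derivative is negligible.* The Rellich field $Y=|\nabla v|^2\nabla\ell-2\langle\nabla v,\nabla\ell\rangle\nabla v$ has divergence $-2\operatorname{Hess}\ell(\nabla v,\nabla v)$. Expanding the products gives
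$$\langle Y,\nabla u\rangle=|\nabla v|^2+O(R),\qquad\langle\nabla v,\nabla u\rangle=\tfrac12|\nabla v|^2+O(R).$$
For fixed radii $\rho<\rho'<\rho''\le0.9$, formula (4.2), applied to $Y$ and to $v\nabla v$, yields
$$\int_{B_\rho}|\nabla v|^2d\sigma\lesssim\gamma+\int_{B_{\rho'}}\eta|\nabla v|^2,\qquad\int_{B_{\rho'}}\eta|\nabla v|^2\lesssim\epsilon\Big(\beta+\gamma+\int_{B_{\rho''}}|\nabla v|^2d\sigma\Big).$$
After $N+2$ iterations, both integrals over $B_{3/4}$ are $O(\gamma+\epsilon\beta+\epsilon^{N+2})=o(\beta)$. Hence, for $\varphi$ supported in $B_{3/4}$,
$$\Big|\int\eta\langle\nabla v,\nabla\varphi\rangle\Big|\le o(\beta)\sup|\varphi| .$$
Suppose $\varphi$ is Lipschitz with bounded Laplacian in $\{u>0\}$. A second use of (4.2) gives
$$\Big|\int\eta v\Delta\varphi+\int v\langle\nabla\varphi,\nabla u\rangle d\sigma\Big|\le o(\beta)\sup|\varphi|.\tag{4.3}$$
Since $|v|$ is subharmonic in $\{u>0\}$, the same argument gives, for $\varphi\ge0$,
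$$-\int|v|\langle\nabla\varphi,\nabla u\rangle d\sigma\le\int\eta|v|\Delta\varphi+o(\beta)\sup\varphi.\tag{4.4}$$

(ii) *A trace bound.* Complete $\ell$ to an orthonormal basis of $V$ by $H=(H_1,\dots,H_{N-1})$, with $H(y)=0$. The Gram matrix of this basis is at most $1+o(1)$, so $\langle\nabla H_i,\nabla\ell\rangle^2\lesssim o(1)+|q|$. Let $\varphi=\psi(H,u)$ on $\{u>0\}\cap B_{0.9}$, with $\psi\in C^2_c(B_{2/3}(0^N))$. For every fixed $c>0$, eventually
$$|\langle\nabla\varphi,\nabla u\rangle-\partial_N\psi|\le c|\nabla\psi|+C_{c,\psi}(|\nabla v|^2+R).\tag{4.5}$$
Take $\psi=(0.36-|x+e_N/100|^2)_+^3$. It satisfies $-\partial_N\psi\ge|\nabla\psi|/60$ on $\{x_N\ge0\}$. So (4.4) and (4.5) give
$$\int_{B_{1/2}}|v|\,d\sigma\lesssim\beta .$$

Next use (4.3) with $\varphi=\zeta w$, where $\zeta$ is a cut-off function supported in $B_{1/2}$ and $w\in W_0^{1,2}(B_1)$ solves $\Delta w=g$. By (F2), $|\int\eta v\zeta g|\lesssim\beta\|g\|_{L^{2N}}$. So $\chi v/\beta$ is equi-integrable on $B_{1/3}$.

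(iii) *The limit.* The functions $v/\beta$ subconverge in $L^1$ to a harmonic function $v_\infty$ on the Euclidean half-ball of radius $1/3$. Let $\psi\in C_c^\infty(B_{1/4})$ be even in $x_N$. Then $\partial_N\psi=O(\tau)$ on the support of $\sigma$. So (4.3), (4.5) and the trace bound give $\int v_\infty\Delta\psi=0$.

Thus the even extension of $v_\infty$ is harmonic, and $v_\infty=c_0+\sum_{i<N}c_ix_i+O(|x|^2)$. The function $\ell+\beta(c_0+\sum c_iH_i)$ has norm $1+o(\beta)$ at scale $\vartheta$. After normalization its excess at that scale is at most $C\vartheta\beta+o(\beta)$. This proves the lemma for small $\vartheta$. ∎

**Proposition 4.3.** *There is $s_1=s_1(N)>0$ with the following property. For $y\in\Sigma$ and $s\le s_1$ there is a normalized $\ell_{y,s}$ such that $\gamma(y,s)=\gamma(\ell_{y,s},s)$ satisfies:*

(a) $\beta(\ell_{y,s},s)\lesssim\gamma(y,s)$ *and* $\gamma(y,t)\lesssim[s:t]^{3\kappa}\gamma(y,s)$.

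(b) *If $x\in\Sigma$, $d(x,y)\lesssim s$ and $t\approx s$, then* $|\ell_{x,t}-\ell_{y,s}|+\gamma(x,t)\lesssim\gamma(y,s)+D(x,s)$.

(c) *If $x,y'\in\Sigma$, $d(y,y')\lesssim r\lesssim s$ and $d(x,y)\lesssim s$, then*
$$|\ell_{x,s}(y')-\ell_{x,s}(y)|\lesssim r(s/r)^{4\kappa}\big(\gamma(x,s)+D(y,s)+D(y',r)\big).$$

*Proof.* Start at a small fixed scale $s_0$, much larger than $s_1$. There the excess is $o(1)\le s_0^\kappa$, by the flatness hypothesis. Since always $\gamma\lesssim o(1)+s_0^\kappa$, we may iterate Lemma 4.2. We obtain $\ell_i,\beta_i,\gamma_i$ at the scales $\vartheta^is_0$, with $\bar\beta=\sup_i(\beta_i+\gamma_i)$ small.

An affine function is controlled by its $L^1$ norm on any set of definite measure. So (F6) gives $|\ell_{i+1}-\ell_i|\lesssim\beta_i+\gamma_i$. The same bound holds for the value of this difference at $y$, divided by the scale.

Fix $i$ and let $T=\sup_k\vartheta^{3\kappa|k-i|}\gamma_k$. The iteration gives $\beta_k+\gamma_k\lesssim\vartheta^{-3\kappa|k-i|}T$. By the triangle inequality for $E$, summing over $l$ between $i$ and $k$,
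$$E_k(\ell_k)\lesssim\vartheta^{-\kappa|k-i|}E_i(\ell_i)+\sum_l\vartheta^{-\kappa|k-l|}(\beta_l+\gamma_l)\lesssim\vartheta^{-\frac32\kappa|k-i|}\big(\gamma_i+\bar\beta T\big)^{1/2}.$$
Hence $T\lesssim\gamma_i+\bar\beta T$, so $T\lesssim\gamma_i$. This proves (a), with $\ell_{y,s}$ the normalized multiple of the nearest $\ell_i$. Since $\ell_k(y)\to0$, it also gives
$$|\ell_{y,s}(y)|\lesssim s\gamma(y,s).\tag{4.6}$$

In (b), compare both functions with $u$. Their difference is $O(\gamma(x,s)+\gamma(y,s))$, in gradient and in rescaled values. Proposition 3.2(c) gives $E_x^2\lesssim E_y^2+D(x,s)|\cdot|^2$. Therefore
$$\gamma(x,s)\lesssim\gamma(y,s)+D(x,s)+(\gamma(x,s)+\gamma(y,s))^2,$$
which proves (b).

Applying (4.6) at $y$ and $y'$ gives $|\ell_{y,r}(y')-\ell_{y,r}(y)|\lesssim r(\gamma(y,r)+D(y',r))$. Telescoping from $\ell_{y,r}$ to $\ell_{x,s}$ by (a) and (b) gives (c). ∎

## 5. A bi-Lipschitz Reifenberg theorem

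This section is purely metric. Let $Z$ be a complete metric space and $x_0\in Z$. Let $r_j=r_0\lambda^j$, $\theta=\lambda^{1/10}$ and $Z_j=B(x_0,r_0+r_j)$. Put $\mathcal N_0=\{x_0\}$. For $j\ge1$ let $\mathcal N_j$ be a maximal $r_j$-separated subset of $Z_j$. For $a\in\mathcal N_j$ put $U_a=B(a,10r_j)$.

Let $W_j$ be functions on $B(x_0,100r_0)$, each with positive infimum, such that
$$W_{j+1}\ge\theta W_j,\qquad\sum_jW_j\le\sigma .$$
A *chord at $(y,j)$* is a pair $v=(y',i)$ with $i\ge j$ and $d(y,y')\le20r_i$. It is *good* if $W_i(y')\le2W_i(y)$. For a map $L$ write
$$Lv=\theta^{i-j}\,\frac{L(y')-L(y)}{r_i}.$$

**Theorem 5.1.** *Let $\lambda\le\lambda_0(n)$ and $\sigma\le\sigma_0(n,\lambda)$. Suppose that maps $F_a:B(a,100r_j)\to\mathbb R^n$, $a\in\mathcal N_j$, satisfy the following conditions.*

**(R1)** *$F_a$ distorts distances by at most $\sigma r_j$, and its image is $\sigma r_j$-dense in $B(F_a(a),50r_j)$. Moreover $|F_av|\le100$ for all chords at $(y,j)$, $y\in U_a$.*

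**(R2)** *If $a\in\mathcal N_j$, $b\in\mathcal N_{j+1}$ and $d(a,b)\le5r_j$, there is $O\in O(n)$ such that, for every $y\in U_b$, the map $Y=OF_b-F_a$ satisfies $|Yv|\le\sigma$ on all chords at $(y,j)$, and on good chords*
$$|Yv|\le\sigma\sqrt{W_j(y)},\qquad|\langle Yv,F_av'\rangle|\le\sigma W_j(y).$$

*Then there is a $(1+C(n,\lambda)\sigma)$-bi-Lipschitz map $\Phi:B(x_0,r_0)\to\mathbb R^n$ whose image contains $B(\Phi(x_0),r_0/4)$.*

*Proof.* In steps (i)–(iv) the constants do not depend on $\lambda$.

(i) *Norms.* Fix $(y,j)$, write $W=W_j(y)$, and fix a reference map $L$ bounded by $100$ on chords. For a vector $w$ and a map $Y$ put
$$[w]=\max\Big(\frac{|w|}{\sqrt W},\ \sup_{v\text{ good}}\frac{|\langle w,Lv\rangle|}W\Big),\qquad[Y]=\max\Big(\sup_v|Yv|,\ \sup_{v\text{ good}}[Yv]\Big).$$
Replacing $L$ by $L'$ with $[L'-L]\le1$ changes these by a factor at most $2$. Passing from $j$ to $j+1$ multiplies them by at most $\theta^{-2}$ and $\theta^{-3}$ respectively.

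For a matrix $T$ let $\|T\|$ be the maximum of $|T|$ and of $(|TLv|+|T^*Lv|)/\sqrt W$ over good chords. Since $\langle Tw,Lv\rangle=\langle w,T^*Lv\rangle$,
$$[Tw]\le\|T\|\,|w|/\sqrt W.\tag{5.1}$$
If $O$ is orthogonal, then $\|O-1\|\lesssim[OL-L]$. If $\Omega=w\wedge g:=w\otimes g-g\otimes w$ with $|g|\lesssim1$, then $\|\Omega\|+[\Omega L]\lesssim[w]$.

(ii) *The induction hypothesis.* Let $K=\theta^{-4}$. We construct maps $\Phi_a=S_aL_a+\text{const}$, where $L_a$ is an orthogonal image of $F_a$ and $S_a$ is a matrix. For $a,a'\in\mathcal N_j$ with $U_a\cap U_{a'}\neq\emptyset$ we also construct a decomposition
$$\frac{\Phi_{a'}-\Phi_a}{r_j}=S_aw_{aa'}+e_{aa'},\qquad w_{aa'}=\frac{L_{a'}-L_a}{r_j}+\text{const}.$$
We require, at every $y\in U_a\cap U_{a'}$ and with reference $L_a$,
$$[L_{a'}-L_a]+[w_{aa'}(y)]\le K\sigma,\qquad|S_{a'}-S_a|+|e_{aa'}(y)|\le W_j(y).\tag{5.2}$$
For $j=0$ take $\Phi_a=L_a=F_a$.

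Let $\chi_a$ be a partition of unity on $Z_j$, made from smooth functions of $d(a,\cdot)/r_j$ and supported in $B(a,2r_j)$. Put $\Phi^j=\sum\chi_a\Phi_a$. By (R1), near $a$ each $\chi_{a'}$ is $O(\sigma)$-close to a function of $L_a/r_j$ with bounded $C^2$ norm. Let $g_{aa'}$ be the gradient of that function. If $\sigma\le\lambda^2$ and $d(z,z')\lesssim r_{j+1}$, then $|g_{aa'}(z')-g_{aa'}(z)|\lesssim\lambda$ and
$$\chi_{a'}(z')-\chi_{a'}(z)=\langle g_{aa'}(z),L_a(z')-L_a(z)\rangle/r_j+O(\lambda^2).\tag{5.3}$$

(iii) *The next generation.* Let $b\in\mathcal N_{j+1}$, and choose $c\in U_b$ with $W_{j+1}(c)\le2\inf_{U_b}W_{j+1}$. For every $y\in U_b$ the chord $(c,j+1)$ is good. So, at $(y,j)$, (5.2) gives
$$[w_{aa'}(c)-w_{aa'}(y)]\lesssim\lambda\theta^{-1}K\sigma,\qquad|e_{aa'}(c)-e_{aa'}(y)|\lesssim\lambda W.\tag{5.4}$$
By (R2) there are orthogonal images $L_{ab}$ of $F_b$ with $[L_{ab}-L_a]\le\sigma$. Evaluating all coefficients at $c$, define
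$$\Omega_b=\sum_{a,a'}\chi_a\,w_{aa'}\wedge g_{aa'},\qquad S_b=\sum_a\chi_aS_a+\sum_{a,a'}\chi_a\,e_{aa'}\otimes g_{aa'} .$$
Take one of the $L_{ab}$ as reference $L$, and write $L_{ab}=O_aL$. Put $\bar O=\sum\chi_aO_a$ and $T=(1+\Omega_b)\bar O$, and set
$$L_b=(TT^*)^{-1/2}TL,\qquad\Phi_b=\Phi^j(c)+S_b(L_b-L_b(c)).$$

We have $\bar O\bar O^*=1-\sum\chi_a(O_a-\bar O)(O_a-\bar O)^*$. Hence $Z'=TT^*-1$ is a bounded sum of terms $\pm RR^*$ with $\|R\|\lesssim K\sigma$. Also $(1+Z')^{-1/2}-1=-Z'/2+Z'R'Z'$ with $R'$ bounded. By (5.1), $[L_b-TL]\lesssim(K\sigma)^2\le\sigma$. Therefore
$$\Big[L_b-\sum_a\chi_a(c)L_a-\Omega_bL\Big]\lesssim\sigma.\tag{5.5}$$
By (5.1), this remains true with any neighboring $L_a$ in place of $L$. Moreover $|S_b-S_a|\lesssim W_j(y)$ for each $y\in U_b$. Summing over generations at a fixed $y$ gives $|S_b-1|\lesssim\sigma$.

(iv) *Verification of (5.2).* Let $y\in U_b\cap U_{b'}$, and let $c,c'$ be the chosen points. From (5.2), (5.4) and (5.5),
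$$[L_{b'}-L_b]\lesssim\sigma+\lambda\theta^{-1}K\sigma,\qquad|S_{b'}-S_b|\lesssim\lambda W.\tag{5.6}$$
Write $\partial Y=(Y(c')-Y(c))/r_{j+1}$. This is $\theta^{-1}$ times the difference of the values of $Y$ on two good chords, and $|\partial L_a|\lesssim1$ by (R1). By (5.3),
$$\partial\Phi^j=\sum_a\chi_a(c)S_a\partial L_a+\sum_{a,a'}\chi_a(c)\big(\langle g_{aa'}(c),\partial L_a\rangle+\epsilon_{aa'}\big)(S_aw_{aa'}+e_{aa'})(c'),$$
with $|\epsilon_{aa'}|\lesssim\lambda$. The mismatch at $c'$ is
$$(\Phi_{b'}-\Phi_b)(c')/r_{j+1}=\partial\Phi^j-S_b\partial L_b .$$
We insert (5.5) and sort the terms.

- The term $\sum\chi_a(S_a-S_b)\partial L_a$ cancels the terms containing $e_{aa'}$, by the definition of $S_b$. The error is $O((\lambda+K\sigma)\theta^{-1}W)$.
- Replacing $S_aw_{aa'}$ by $S_bw_{aa'}$ costs $O(K\sigma W)$.
- The half $g_{aa'}\langle w_{aa'},\partial L\rangle$ of $\Omega_b\partial L$ has length $O(K\sigma\theta^{-1}W)$.
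- The other half cancels the terms containing $w_{aa'}$. What remains, together with the error in (5.5), is $S_b\bar w$, where $[\bar w]\lesssim\theta^{-1}(\sigma+\lambda\theta^{-1}K\sigma)$ by (5.4).

So the mismatch equals $S_b\bar w+\bar e$, with $|\bar e|\lesssim(\lambda+K\sigma)\theta^{-1}W$. The vectors $\bar w$ and $\bar e$ do not depend on $y$. Define $w_{bb'}$ by $w_{bb'}(c')=\bar w$. By (5.6), the same two bounds hold for $w_{bb'}(y)$ and $e_{bb'}(y)$.

At $(y,j+1)$, the left sides of (5.2) are thus at most
$$C\theta^{-3}(\sigma+\lambda\theta^{-1}K\sigma)=C(\theta+\lambda^{3/5})K\sigma\qquad\text{and}\qquad C(\lambda+K\sigma)\theta^{-2}W_{j+1}(y).$$
Choosing first $\lambda$ and then $\sigma$ small closes the induction.

(v) *The limit.* Constants may now depend on $\lambda$. If $y\in B(x_0,r_0)$, $a\in\mathcal N_j$ and $d(y,a)\le4r_j$, then $|\Phi^j(y)-\Phi_a(y)|\lesssim\sigma r_j$. Also $|\Phi^{j+1}-\Phi^j|\lesssim\sigma r_j$. So $\Phi=\lim\Phi^j$ exists, and $|\Phi(y)-\Phi_a(y)|\lesssim\sigma r_j$.

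Given $y,y'$, apply this at a scale $r_j\approx d(y,y')$. With (R1) and $|S_a-1|\lesssim\sigma$, it gives the bi-Lipschitz bound.

The image of the closed ball of radius $0.9r_0$ is closed. Suppose it misses a point $z\in B(\Phi(x_0),r_0/4)$, and let $\Phi(y)$ be a nearest point to $z$. The density in (R1), at a scale $r_j\approx|z-\Phi(y)|$, produces a nearer one. This is a contradiction. ∎

## 6. Folded charts

Fix $\lambda=\lambda(N)\le10^{-3}$ admissible in Theorem 5.1 for $n=N-1$ and $n=N$. From now on $o(1)$ also includes $r_0\to0$.

A *site* is a pair $(y,j)$. It carries the objects $G,M,D$ at $(y,r_j)$, and we set
$$A=(1-\lambda^{M_+})^{1/2},\qquad e=\sqrt D .$$
Thus $|A|=o(1)$ and $E(H)\approx|AH|+e|H|$. For sites at distance $\lesssim r_j$, with $e$ now the sum of its two values,
$$G_j(x)=G_j(y)+O(e),\quad A_j(x)=A_j(y)+O(e),\quad G_{j+1}=G_j\big((1-A_j^2)\cdot,(1-A_j^2)\cdot\big)+O(e),\quad A_{j+1}=A_j+O(e).\tag{6.1}$$

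The statements about $G$ are Propositions 3.2(d) and 3.4(b). For $A$, pair a unit eigenvector $z$ of $M$ with a unit left eigenvector $z'$ of the other operator $M'$, with eigenvalues $l$ and $l'$. Propositions 3.2(d) and 3.4(c) give $|(l'-l)\langle z',z\rangle|\lesssim e(\sqrt{l_+}+e)$. This implies $|(\sqrt{l'_+}-\sqrt{l_+})\langle z',z\rangle|\lesssim e$, and hence $|A'-A|\lesssim e$.

If $y\in\Sigma$, let $\nu=\ell_{y,r_j}/\sqrt{Q(y)}\in V$ and $\gamma=\gamma(y,r_j)$. Then
$$|A\nu|^2\lesssim\gamma\lesssim|A\nu|^2+e.\tag{6.2}$$

### 6.1. A lagging normal

We would like to fold $\Sigma$ towards the direction of $A^2\nu$. This direction can turn too fast when $A$ has eigenvalues of very different sizes. We therefore construct a vector $\xi$ which follows $\nu$ slowly.

For each $j$ take a Lipschitz partition of unity at scale $r_j$ on $\Sigma\cap B_1(x_0)$. In each supporting ball choose a point of $\Sigma$ where $D(\cdot,r_j)$ is at most twice its infimum. Interpolate the values of $G,A,\nu$ at these points to get $\bar G_j,\bar A_j,\bar\nu_j$. At $y$ the first two differ from $G,A$ by $O(e)$, and the third differs from $\nu$ by $O(\gamma)$.

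Given $\xi\in V$, write
$$\eta=\xi-\bar\nu,\quad m=|A\xi|,\quad p=|A\bar\nu|,\quad q=|\eta|^2,\quad t=m+q,\quad h=q-m,$$
$$\Psi=|\eta+A^2\bar\nu|^2-|\eta|^2=2\langle A\xi,A\bar\nu\rangle-2p^2+|A^2\bar\nu|^2,\qquad\varrho=K_1\Big(\frac{\Psi_+}t+t^{3/2}\Big)+\frac{h_+}{10}.$$
Here $K_1=K_1(N)$ is large. We have $\Psi\le m^2-p^2/2$. So $\varrho\lesssim t$, and $\varrho$ is a Lipschitz function of $(\xi,\bar\nu,A,G)$. Let $\bar\varrho$ be its value with $\bar A,\bar G$ in place of $A,G$. For each $y$ define
$$\xi_0=\bar\nu_0,\qquad\xi_{j+1}=(1-\bar A_j^2)^{-1}\big(\xi_j-\bar\varrho_j(\xi_j-\bar\nu_j)\big).\tag{6.3}$$

**Lemma 6.1.** *There are numbers $f_j(y)\ge e_j(y)^{1/2}$ with $\sum_jf_j(y)^4=o(1)$ such that*
$$h\le f,\qquad p\lesssim m+f,\qquad\gamma\lesssim m^2+f^2 .$$
*Moreover $t=o(1)$. If $d(x,y)\lesssim r_j$, then, with $t$ and $\gamma$ taken at $(y,j)$,*
$$|\xi_j(x)-\xi_j(y)|\lesssim(t+\gamma)^{1/2}\gamma+e_j(x)+e_j(y).\tag{6.4}$$

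*Proof.* Fix $y$ and $j$, and assume inductively that $t$ is small. Primes denote step $j+1$, pulled back by $1-A^2$. By (6.1), the primed scalars may be computed with $G$ and $A$, up to $O(e)$. By (6.2) and Proposition 4.3(b),
$$\xi'=\xi-\varrho\eta+O(e),\qquad\bar\nu'=(1-A^2)\bar\nu+O(p^2+e).\tag{6.5}$$
Let $\iota=1$ if $\langle A\xi,A\bar\nu\rangle<0$, and $\iota=0$ otherwise. Then
$$q'=(1-\varrho)^2q+\Psi+O(t^{5/2}+p^{5/2}+e),\qquad m'\ge(1-\varrho)m-\iota\varrho p-Ce .$$
The constant in front of $t^{5/2}+p^{5/2}$ does not depend on $K_1$.

If $\iota=1$ or $p\ge2m$, then $\Psi\le-p^2/2$ and $\varrho\le t/9$. So in all cases
$$\Psi+\iota\varrho p+Cp^{5/2}\le\Psi_++\varrho t/9+Ct^{5/2}.$$
Suppose $q\ge0.9m$. Then $(2-\varrho)q-m\ge0.4t$, and for large $K_1$
$$h'-h\le-\varrho t/4+\Psi_++Ct^{5/2}+Ce\le-h_+^2/40+Ce .$$
Suppose $q<0.9m$. Then $h\le-t/19$ and $h'-h\lesssim t^2+e$, so $h'\le Ce$. In both cases
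$$h'_+\le h_+-h_+^2/40+Ce.\tag{6.6}$$
In particular $h_+\lesssim\sup_je_j^{1/2}=o(1)$. Since $m\le|A|(|\bar\nu|+\sqrt q)$, this keeps $t=o(1)$.

Next let $k=(p-K_2m)_+$, with $K_2$ large. Suppose $p\ge K_2(m+h_+)/2$. Then $t\le4p/K_2$ and $\varrho\le t/9$. From $p^2=\langle A\bar\nu,A\xi\rangle-\langle A^2\bar\nu,\eta\rangle$ we get
$$|A^2\bar\nu|^2\ge p^4/4t\ge K_2p^3/16 .$$
By (6.5), $p'\le p-K_2p^2/32+Cp^2+Ce$. Also $K_2(m-m')\le2K_2\varrho p+Ce\le p^2+Ce$. So $p-K_2m$ decreases by at least $p^2-Ce$.

Otherwise $p\lesssim t$, and $p-K_2m$ increases by $O(m^2+h_+^2+e)$. In this case $k\lesssim h_+$, and either $m\le2h_+$ or $p-K_2m\le-K_2m/4$. Altogether
$$k'\le k-k^2+C(h_+^2+e).\tag{6.7}$$

Let $x_j\ge0$ be small, with $x_0=0$ and $x_{j+1}\le x_j-cx_j^2+\epsilon_j$. Cubing and using Young's inequality gives $x_{j+1}^3\le x_j^3-c'x_j^4+C\epsilon_j^2$. Hence $\sum x_j^4\lesssim\sum\epsilon_j^2$. We apply this to (6.6) and (6.7), and use (2.3) and (6.2). The first assertions follow with $f=h_++k+e^{1/2}$.

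For (6.4), let $\Delta_i=|\xi_i(x)-\xi_i(y)|$ and $e_i=e_i(x)+e_i(y)$, for $i\le j$. The fields $\bar G_i,\bar A_i$ differ between $x$ and $y$ by $O(\lambda^{j-i}e_i)$. The field $\bar\nu_i$ differs by $O(\lambda^{j-i}(\gamma_i+e_i))$. Since $\varrho$ is Lipschitz and $|\eta|\le\sqrt t=o(1)$, (6.3) gives
$$\Delta_{i+1}\le2\Delta_i+C\lambda^{j-i}\big((t_i+\gamma_i)^{1/2}\gamma_i+e_i\big).$$
We also have $t_i\le2t_{i+1}+C(\gamma_i+e_i)$, while $\gamma_i$ and $e_i$ exceed their values at $j$ by a factor $O(\lambda^{-3\kappa(j-i)})$ at most.

It remains to bound $\Delta_0\lesssim\lambda^j(\gamma_0+e_0)$. We choose $\delta$ after $r_0$. Then $\gamma_0\lesssim r_0^\kappa+o(1)\lesssim e_0$, so $\Delta_0\lesssim\lambda^je_0$. Summing the geometric series gives (6.4). ∎

### 6.2. The charts

We apply Theorem 5.1 twice, with $W_j=\Lambda\hat W_j$ and $\Lambda$ large:
$$Z=X,\quad\hat W_j=D(\cdot,r_j);\qquad\qquad Z=\Sigma,\quad\hat W_j=\sum_i\lambda^{\kappa|i-j|}f_i^4 .$$
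(We intersect $\Sigma$ with a closed ball to make it complete.) In both cases $\hat W_j\ge D(\cdot,r_j)$, $\hat W_i\le\lambda^{-\kappa|i-j|}\hat W_j$ and $\sum_j\hat W_j=o(1)$.

To $a\in\mathcal N_j$ we attach a site $(c,j)$, where $c\in U_a$ and $\hat W_j(c)\le2\inf_{U_a}\hat W_j$. Define the coordinates $\mathbf h(z)\in V$ by
$$G(\mathbf h(z),\varphi)=\varphi(z)-\varphi(c)\quad\text{for }\varphi\in\mathcal A .$$
For $Z=X$ we take $F_a=\mathbf h$.

For unit vectors $\nu,\alpha$ with $\langle\nu,\alpha\rangle\ge-1/2$, let $\Pi_{\nu,\alpha}$ and $\hat\Pi_{\nu,\alpha}$ be the projections along $\nu+\alpha$ onto $\nu^\perp$ and $\alpha^\perp$:
$$\Pi_{\nu,\alpha}v=v-\langle\nu,v\rangle\frac{\nu+\alpha}{1+\langle\nu,\alpha\rangle},\qquad\hat\Pi_{\nu,\alpha}v=v-\langle\alpha,v\rangle\frac{\nu+\alpha}{1+\langle\nu,\alpha\rangle}.$$
They differ by an isometry of the targets, because
$$|\Pi_{\nu,\alpha}v|^2=|\hat\Pi_{\nu,\alpha}v|^2=|v|^2-\frac{2\langle\nu,v\rangle\langle\alpha,v\rangle}{1+\langle\nu,\alpha\rangle}.\tag{6.8}$$

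For $Z=\Sigma$ we take $F_a=\Pi_{\nu,\alpha}\circ\mathbf h$. If $m<f$ at the site, we choose $\alpha=\nu$. If $m\ge f$, we choose
$$\alpha=\tilde\alpha/\varsigma,\qquad\tilde\alpha=A^2(1+A^2/m)^{-1/2}\xi,\qquad\varsigma=|\tilde\alpha| .$$
Cauchy–Schwarz in an eigenbasis of $A$ gives
$$m^2\lesssim\varsigma\le m^{3/2}.\tag{6.9}$$
Also $\langle\alpha,\nu\rangle\ge-o(1)$, since $\langle\alpha,\xi\rangle\ge0$. Condition (R1) follows from (F5) and Proposition 4.3(a), (c).

**Proposition 6.2.** *Given $\sigma$, condition (R2) holds in both cases if $\Lambda$ is large and then $r_0,\delta$ are small.*

*Proof.* Let $(c,j)$ and $(c',j+1)$ be the sites of $a$ and $b$. Let $y\in U_b$, and put
$$\mathfrak d=\hat W_j(y),\qquad f_*^4=\hat W_j(c)+\hat W_{j+1}(c')\lesssim\mathfrak d .$$
For maps $L,L'$ write $L\sim L'$ if $Y=L'-L$ satisfies $|Yv|=o(1)$ on all chords at $(y,j)$, and
$$|Yv|\lesssim\sqrt{\mathfrak d},\qquad|\langle Yv,Lv'\rangle|\lesssim\mathfrak d$$
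on good chords. This relation is symmetric and transitive, up to constants. It suffices to prove $F_a\sim OF_b$ with an isometry $O$ independent of $y$.

(i) *The ambient charts.* Let $v=(y',i)$ be good. Then $D(y,r_i)+D(y',r_i)\lesssim\lambda^{-\kappa(i-j)}\mathfrak d$. Take $H$ from Lemma 3.3 at scale $r_i$ and put $H_v=\theta^{i-j}H/r_i$. The factor $\theta^{i-j}$ absorbs the losses in (3.5), so $r_jH_v$ is $C\mathfrak d$-neutral at $(y,r_j)$. By (3.5) and Proposition 3.4, at each of the two sites
$$|H_v|\lesssim1,\qquad|\mathbf hv-H_v|+|A^2H_v|\lesssim\mathfrak d,\tag{6.10}$$
and $(G'-G)(H_v,\cdot)=O(\mathfrak d)$.

Let $U$ be the $G$-positive operator with $G'=G(U\cdot,U\cdot)$. Then $UH_v=H_v+O(\mathfrak d)$. So $U\mathbf h'v=\mathbf hv+O(\mathfrak d)$ on good chords, and the difference is $o(1)$ on all chords. This proves the proposition for $Z=X$.

For $Z=\Sigma$ we transport the data of the second site by $U$ and mark them with primes. We identify a chord $v$ with the vector $\mathbf hv$. It remains to compare the linear maps $\Pi_{\nu,\alpha}$ and $\Pi_{\nu',\alpha'}$. By (6.1), $U=1-A^2+O(f_*^2)$. Hence
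$$|A'-A|\lesssim f_*^2,\qquad|\nu'-\nu|\lesssim|A^2\nu|+\gamma+f_*^2 .$$
By Proposition 4.3(b), (c), $\langle\nu,v\rangle$ and $\langle\nu',v\rangle$ are $o(1)$ on all chords. On good chords
$$|\langle\nu,v\rangle|+|\langle\nu',v\rangle|\lesssim\gamma+\mathfrak d.\tag{6.11}$$

(ii) *A rank-one criterion.* Call $(\nu,\alpha)$ *adapted* if $|\langle\nu,v\rangle\langle\alpha,v'\rangle|\lesssim\mathfrak d$ for good $v,v'$. By (6.8), the foldings of an adapted pair preserve inner products of good chords up to $O(\mathfrak d)$.

The pair of each site is adapted. If $m<f$, then $\gamma\lesssim f^2\lesssim\sqrt{\mathfrak d}$. If $m\ge f$, then $\gamma\lesssim m^2$, and (6.9), (6.10) give
$$|\langle\alpha,v\rangle|\lesssim\min(1,\mathfrak d/m^2)\le\sqrt{\mathfrak d}/m.\tag{6.12}$$

Suppose $L,L'$ both preserve inner products of good chords up to $O(\mathfrak d)$, and are $o(1)$-close on all chords. Suppose also that on good chords
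$$L'v-Lv=\phi(v)w+O(\mathfrak d),\qquad|\phi(v)||w|\lesssim\sqrt{\mathfrak d},\tag{6.13}$$
with $\phi$ scalar and $w$ a fixed vector. We claim that $L\sim L'$.

Indeed, with $\psi(v)=\langle w,Lv\rangle$, we have $\phi(v)\psi(v')+\phi(v')\psi(v)=O(\mathfrak d)$. Choose a good $v_0$ with $|\phi(v_0)|\ge\frac12\sup|\phi|$. Taking $v=v'=v_0$ bounds $\phi(v_0)\psi(v_0)$. Taking $v=v_0$ then bounds $\phi(v_0)\psi(v')$. So $\sup|\phi|\,\sup|\psi|\lesssim\mathfrak d$, which proves the claim.

Below, $m,t,\gamma,\varsigma$ refer to $(c,j)$. The two cases and the rotations depend only on the sites, and not on $y$.

(iii) *The case $m\le2f_*$.* Here $\gamma\lesssim\sqrt{\mathfrak d}$, so $(\nu,\nu)$ and $(\nu',\nu')$ are adapted. We pass through
$$\Pi_{\nu,\alpha},\quad\Pi_{\nu,\nu},\quad R\,\Pi_{\nu',\nu'},\quad R\,\Pi_{\nu',\alpha'},$$
where $R$ is the minimal rotation taking $\nu'$ to $\nu$. The consecutive differences have rank one. They are bounded multiples of $\langle\nu,v\rangle$, $\langle\nu+\nu',v\rangle$ and $\langle\nu',v\rangle$ respectively. By (6.11), criterion (6.13) applies to each.

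(iv) *The case $m>2f_*$: variation of $\alpha$.* Now $t\approx m$, $|A\eta|\lesssim m$ and $\gamma\lesssim m^2$. For an eigenvalue $l$ of $A^2$, the corresponding term of $\Psi$ is at most $2l\eta_l\xi_l-l\eta_l^2+2l^2\xi_l^2$. If $l>m$, this is at most $2l\xi_l^2$. Summing separately over $l\le m$ and $l>m$ gives
$$\Psi\lesssim\varsigma|\eta|+\varsigma^2/m\lesssim\varsigma\sqrt m .$$
Hence $\varrho\lesssim\varsigma/\sqrt m+f_*$. By (6.4) and (6.5), $\xi'=\xi-\varrho\eta+O(m^{5/2}+f_*^2)$. We can therefore write $\xi'=\xi+\zeta_1+\zeta_2$ with
$$|\zeta_1|\lesssim\varsigma,\qquad|A\zeta_1|\lesssim\varsigma\sqrt m,\qquad\sqrt m\,|A\zeta_2|\lesssim f_*^2.\tag{6.14}$$
To see this, put $-\varrho\eta$ in $\zeta_1$ if $f_*\le\varsigma/\sqrt m$. Otherwise $f_*\gtrsim m^{3/2}$, and we put it in $\zeta_2$.

In particular $m'=(1+o(1))m>f_*$. So $\alpha'$ is also defined by the formula for $\tilde\alpha$. Let $m'',\tilde\alpha'',\alpha''$ be computed from $A$ and $\xi+\zeta_1$. Then $|m''-m|\lesssim m^2$, and $\tilde\alpha''-\tilde\alpha=A^2z$, where
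$$z=(1+A^2/m'')^{-1/2}\zeta_1+\big((1+A^2/m'')^{-1/2}-(1+A^2/m)^{-1/2}\big)\xi .$$
The $l$-component of the last term is $O((1+l/m)^{-1}|\tilde\alpha_l|)$. With (6.14), this gives $|z|\lesssim\varsigma$ and $|A^2z|\lesssim m\varsigma$. So $\alpha''$ is the direction of $\alpha+\zeta$, where $\zeta=A^2z/\varsigma$. By (6.10),
$$|\zeta|\lesssim m,\qquad|\langle\zeta,v\rangle|\lesssim\mathfrak d\quad\text{on good chords}.\tag{6.15}$$
The function $x\mapsto x^2(1+x^2/m)^{-1/2}$ has Lipschitz constant $O(\sqrt m)$. Hence
$$|\tilde\alpha'-\tilde\alpha''|\lesssim\sqrt m\,(|A\zeta_2|+|A'-A|)+\varsigma|m'-m''|/m\lesssim f_*^2,\qquad|\alpha'-\alpha''|\lesssim f_*^2/m^2.\tag{6.16}$$

(v) *The case $m>2f_*$: conclusion.* By (6.11), (6.12) and (6.15), the pairs $(\nu',\alpha)$ and $(\nu',\alpha'')$ are adapted. We make three moves, each of which satisfies (6.13).

- We have $(\hat\Pi_{\nu',\alpha}-\hat\Pi_{\nu,\alpha})v=\langle\alpha,v\rangle w$, with $|w|\lesssim|\nu'-\nu|\lesssim m$. Use (6.12).
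- Let $R$ be the minimal rotation taking $\alpha''$ to $\alpha$, and let $\zeta^\perp=\zeta-\langle\zeta,\alpha\rangle\alpha$. The map $R\hat\Pi_{\nu',\alpha''}-\hat\Pi_{\nu',\alpha}$ vanishes on $\{\alpha,\zeta\}^\perp$ and has norm $O(|\zeta^\perp|)$. So it has the form $\langle\alpha,v\rangle w+O(|\langle\zeta,v\rangle|)$, with $|w|\lesssim m$. Use (6.12) and (6.15).
- We have $(\Pi_{\nu',\alpha'}-\Pi_{\nu',\alpha''})v=\langle\nu',v\rangle w$, with $|w|\lesssim f_*^2/m^2$ by (6.16). By (6.11) its length is $O(f_*^2+\mathfrak d)=O(\sqrt{\mathfrak d})$.

Composing these moves with the isometries that relate $\Pi$ and $\hat\Pi$ gives $F_a\sim OF_b$. ∎

## 7. Regularity of the free boundary

We use the extension theorem of Tukia and Väisälä [TV]. If $\epsilon$ is small, every $(1+\epsilon)$-bi-Lipschitz map $\mathbb R^{N-1}\to\mathbb R^N$ extends to a $(1+\epsilon')$-bi-Lipschitz homeomorphism of $\mathbb R^N$, where $\epsilon'\to0$ with $\epsilon$.

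*Proof of Theorem 1.3.* Choose $\sigma$, $\Lambda$, $r_0$ and $\delta$ in this order. In this proof $o(1)$ also includes $\sigma\to0$. By Proposition 6.2 and Theorem 5.1 there are $(1+o(1))$-bi-Lipschitz maps
$$\Phi^X:B_{r_0}(x_0)\to\mathbb R^N,\qquad\Phi^\Sigma:\Sigma\cap B_{r_0}(x_0)\to\mathbb R^{N-1}.$$
We may assume that they send $x_0$ to $0$. Their images contain the balls of radius $r_0/4$. Rescale so that $r_0=4$, and let $g=\Phi^X\circ(\Phi^\Sigma)^{-1}$ on the unit ball of $\mathbb R^{N-1}$.

We first extend $g|_{B_{1/4}}$ to $\mathbb R^{N-1}$. By compactness, on every ball of radius $r$ the map $g$ is $o(1)r$-close to an affine isometry. On $B_{3/4}$ let $\tilde g(x)$ be the average of $g$ against a smooth even kernel of radius $\tau(x)=\operatorname{dist}(x,B_{1/4})/100$. This operation preserves affine maps.

Given $x,x'$, compare $g$ with an isometry at the scale $r=\max(|x-x'|,\tau(x),\tau(x'))$. If $|x-x'|\ge r/2$, the error in $\tilde g(x)-\tilde g(x')$ is $o(1)|x-x'|$. Otherwise the two kernels differ by $O(|x-x'|/r)$ in $L^1$, which gives the same error. So $\tilde g$ is $(1+o(1))$-bi-Lipschitz. On $B_{3/4}\setminus B_{1/3}$ it is $o(1)$-close, in Lipschitz norm, to the isometry approximating $g$ at unit scale. A cut-off function in $B_{3/4}\setminus B_{1/2}$ joins it to this isometry.

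By [TV] there is now a $(1+o(1))$-bi-Lipschitz homeomorphism $F$ of $\mathbb R^N$ which equals $g$ on $B_{1/4}\cap\mathbb R^{N-1}$. Put $\Phi=F^{-1}\circ\Phi^X$, $\rho=r_0/40$ and $U=\Phi^{-1}(B_\rho)$. On $\Sigma\cap U$ we have $\Phi=(\Phi^\Sigma,0)$, so
$$\Phi(\Sigma\cap U)=B_\rho\cap\{x_N=0\}.$$
Each open half-ball is connected and misses $\Phi(\Sigma)$, so it corresponds to a single phase. Both phases occur, by (F6). After a reflection, $\{u>0\}\cap U=\{\Phi_N>0\}$.

Finally, let $z\in U$ with $u(z)>0$. Apply Proposition 4.3(a) and (4.1) at a nearest point of $\Sigma$, at the scale $4d(z,\Sigma)$. This gives $u(z)=(1+o(1))d(z,\Sigma)$. After dividing $\rho$ by $3$, we also have $d(z,\Sigma)=(1+o(1))\Phi_N(z)$. The proof is complete. ∎

*Proof of Corollary 1.4.* By [CZZ, Corollary 1.11], outside a subset of $\Sigma$ of dimension at most $N-3$, the tangent cones are Euclidean and the blow-ups of $\Sigma$ are hyperplanes. Let $x$ be such a point. By [CZZ, Theorem 7.1], a blow-up of $u$ at $x$ is a Lipschitz global minimizer in $\mathbb R^N$ with planar free boundary. Hence it equals $\sqrt{Q(x)}\,x_N^+$ in suitable coordinates.

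So $u/\sqrt{Q(x)}$ satisfies the hypotheses of Theorem 1.3 at some small scale, with coefficient $Q/Q(x)$. The set of points of $\Sigma$ which admit the required chart is relatively open. We let $\mathcal S_\varepsilon$ be its complement. ∎
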